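\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathsf P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Qw}{Q_{\mathrm w}}
\newcommand{\Qg}{Q_{\mathrm g}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Exact Cost of Shuffling, and When Repetition Beats Indexing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy shuffling channel, a model of DNA storage, $M$ strands of length $L=\beta\log M$ are corrupted independently and returned in random order. Published capacity results are accurate to $o(L)$ bits per strand, and at that accuracy it is optimal to index the strands. We determine the optimal code size up to an error per strand that is exponentially small in $L$. For every discrete memoryless channel of capacity $C$, and every $\beta>1/C$ outside a discrete set, the answer is $LC-\log(M/e)+\frac1r\log r!$ bits per strand, for an explicit integer $r$. It is attained by writing every strand $r$ times, and every index-based code forfeits the last term. On the binary symmetric channel, $r$ passes through all positive integers as $\beta$ decreases to $1/C$. With insertions and deletions, we determine the cost of shuffling to within a constant number of bits per strand, and to exponential accuracy when the noise is moderate. For long and very noisy strands the gain from repetition is of first order, and the capacity can be positive where indexing achieves nothing.
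\end{abstract}

\section{Introduction}

Synthetic DNA is a dense and durable storage medium, and a series of experiments has shown that files can be written to it and recovered \cite{church,goldman,organick}. Long molecules are hard to synthesize, so a file is spread over many short strands. These strands sit in a pool with no order, and they are read with errors.

The \emph{noisy shuffling channel} of Shomorony and Heckel \cite{SH19} isolates these two features. Its input consists of $M$ strands of length $L=\beta\log M$, where logarithms are in base $2$. Each strand passes through a noisy channel, and the receiver gets the resulting \emph{reads} in uniformly random order. For a binary symmetric channel (BSC) with crossover probability $p<1/4$ and capacity $C=1-H(p)$, they showed that the best number of bits per strand is
\begin{equation}\label{eq:old}
LC-\log M+o(L),
\end{equation}
provided that $1-H(2p)>2/\beta$. This is reached by spending $\log M$ bits of each strand on an index. They asked what happens with more noise and shorter strands, where they suspected that indexing might stop being optimal. They also singled out insertions and deletions as an important next case. Liu and Raviv \cite{LR} recently proved that \eqref{eq:old} holds on the BSC whenever $C>1/\beta$, and that the capacity is zero otherwise.

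This might seem to settle the matter in favor of indexing. However, a strand has only a few hundred letters, so terms of order $\sqrt L$, $\log L$ or $1$ matter, and \eqref{eq:old} cannot see them. Nor does \eqref{eq:old} cover noise so strong that a strand must be much longer than $\log M$ to carry an index. We show that in both respects the suspicion in \cite{SH19} was right.

{\bf Contributions:}
For every discrete memoryless channel (DMC) and every $\beta>1/C$ outside a discrete set, we prove that the best number of bits per strand is
\begin{equation}\label{eq:new}
LC-\log\frac Me+\frac{\log r!}{r}+O(M^{-\delta})
\end{equation}
for some $\delta>0$, at any fixed error probability in $(0,1)$. Here $r$ is the largest number of copies of each strand that can be written without the copies being visible in the output. Writing exactly $r$ copies attains \eqref{eq:new}, and no index-based code obtains any part of the term $\frac1r\log r!$. On the BSC, $r\ge2$ when $1-H(2p(1-p))<1/\beta$, and the region left open in \cite{SH19} splits into infinitely many phases.

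The converse also applies to insertions and deletions, with $LC$ replaced by the capacity $C_L$ of a single strand. It is tight up to a constant per strand in general, and up to $O(M^{-\delta})$ when $1/\beta<2C-\log|\X|$, where $\X$ is the input alphabet. Finally, on a BSC whose capacity $C$ vanishes with $M$, we show that shuffling costs $\log(MC)$ bits per strand to first order, and not $\log M$.

{\bf Outline:}
Section~\ref{sec:problem} defines the model. Section~\ref{sec:main} states the main theorems and proves achievability, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:discussion} treats long, very noisy strands.

{\bf Related literature:}
Versions of the channel with random sampling of strands are studied in \cite{SH21,lenz,WM} and surveyed in \cite{monograph}. These capacity results are all at the accuracy of \eqref{eq:old}. The converse of Weinberger and Merhav \cite{WM} has an excess term for nearly identical strands, governed by the quantity called $T_2$ below. The bound of \cite[Prop.~1]{LR} has $\lambda\log M$ in place of $\log M$, for any fixed $\lambda<1$.

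Our proofs build on several known ideas. The tradeoff between describing the output and describing the permutation comes from \cite{SH19}. We approximate the law of the reads using a small random sample of strands, as in channel resolvability \cite{HV}; an approximation of this kind also drives \cite{LR}. The proof of Lemma~\ref{lem:hidden} is modeled on Radhakrishnan's entropy proof \cite{rad} of Br\'egman's theorem, and for $r=2$ its threshold is the one familiar from database alignment \cite{DCK}. The concentration step in Lemma~\ref{lem:tails} is a blowing-up argument in the style of \cite{MS}.

\section{Problem Setting}\label{sec:problem}

Fix finite alphabets $\X,\Y$ and an integer $b$. The \emph{noise} $W$ assigns to each letter of $\X$ a probability distribution on the strings over $\Y$ of length at most $b$, the empty string included. To read a strand $a\in\X^L$, replace each letter independently by a string drawn from $W$, and concatenate the results. This covers substitutions, deletions and insertions. A DMC is the case in which every string has length one.

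Let $V(z|a)$ be the law of the read, on the set $\Z$ of strings of length at most $bL$. Then $\log|\Z|=O(L)$, and every nonzero value of $V$ is at least $2^{-O(L)}$. For a measure $Q$ on $\Z$, write
\[
\imath_Q(a;z)=\log\frac{V(z|a)}{Q(z)} .
\]
Let $C_L^{(k)}$ be the capacity, in bits per strand, of the channel that maps a strand to $k$ independent reads of it. Revealing the boundary between the outputs of two parts of a strand shows that $C_L^{(k)}$ is subadditive in $L$. Hence
\[
C^{(k)}=\lim_{L\to\infty}C_L^{(k)}/L=\inf_L C_L^{(k)}/L
\]
exists. We drop the superscript when $k=1$. Thus $C$ is the usual capacity of $W$ \cite{dobrushin}, and $C_L\ge LC$, with equality for a DMC.

A codeword is a list $x=(x_1,\dots,x_M)$ of strands, not necessarily distinct. The channel draws independent reads $Z_i\sim V(\cdot|x_i)$ and a uniform permutation $S$ of $[M]=\{1,\dots,M\}$. It outputs $Y=(Y_1,\dots,Y_M)$, where $Y_k=Z_{S(k)}$. Its law is
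\begin{equation}\label{eq:law}
\PP(y|x)=\frac1{M!}\sum_{\text{permutations }\psi}\ \prod_{k=1}^M V(y_k|x_{\psi(k)}).
\end{equation}

Until Section~\ref{sec:discussion} we fix $\beta>0$ and put $s=1/\beta$ and $L=\lceil\beta\log M\rceil$. Fix $\varepsilon\in(0,1)$, let $N^*$ be the largest size of a code with average error probability at most $\varepsilon$, and put
\[
B_M=\frac1M\log N^*,\qquad g(r)=\frac{\log r!}{r}.
\]
Implied constants never depend on $M$ or on the codeword. The symbol $\delta$ denotes a positive constant that does not depend on $\varepsilon$ and may decrease from line to line. ``With high probability'' means with probability tending to one, uniformly in the codeword.

A sequence of codes is \emph{indexed} if some rule, given the transmitted codeword and $Y$, guesses $S(1),\dots,S(M)$ with an expected fraction of wrong guesses that tends to zero. The message is uniform here. This includes every scheme in which each strand carries its own address, decodable with vanishing error probability.

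We use four standard facts.
\begin{itemize}
\item[(F1)] For any law of the input $X$, any $N$ and any $t$, some code of size $N$ has error probability at most $\Pr[\log\frac{\PP(Y|X)}{\PP(Y)}\le t]+N2^{-t}$. This is Shannon's bound; see \cite{PPV}.
\item[(F2)] Let $X$ be uniform on a code of size $N$ with error probability at most $\varepsilon$, and let $R$ be a measure of total mass at most one. Then $1-\varepsilon\le\Pr[\log\frac{\PP(Y|X)}{R(Y)}>t]+2^t/N$. Indeed, $\PP\le 2^tR$ outside this event, and the decoding regions are disjoint.
\item[(F3)] For a finite channel, the divergence from the output law of any one input to the capacity-achieving output law is at most the capacity \cite{CK}.
\item[(F4)] A bipartite graph with $n$ vertices on each side, and degrees $d_1,\dots,d_n\ge 1$ on one side, has at most $\prod_i(d_i!)^{1/d_i}$ perfect matchings (Br\'egman \cite{bregman}). Since $g$ is increasing, this is at most $2^{ng(r)}$ if every $d_i\le r$.
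\end{itemize}

\section{Main Result}\label{sec:main}

Consider the following scheme. Draw $m=\lfloor M/r\rfloor$ strands independently from some distribution, and write each of them $r$ times. Fill the remaining $M-mr$ places with further independent strands. Let $Q$ be the law of a single read. At least $(r!)^m$ terms of \eqref{eq:law} equal the term of the true permutation, so
\begin{equation}\label{eq:ach}
\log\frac{\PP(Y|X)}{\PP(Y)}\ \ge\ \sum_{i=1}^M\imath_Q(X_i;Z_i)-\log\frac{M!}{(r!)^m}-\log\frac{\PP(Y)}{Q^{\otimes M}(Y)} .
\end{equation}
Repetition therefore reduces the cost of shuffling. Its price is the last term, which measures how far the shuffled reads are from being independent. When the noise is strong enough, the receiver cannot tell which reads belong together, and this price is negligible.

To say when, let $W$ be a DMC. Draw one letter $A$ from a distribution $P$ on $\X$, and let $U_1,U_2,\dots$ be conditionally independent outputs for it. Put $I_k(P)=I(A;U_1,\dots,U_k)$ and
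\begin{equation}\label{eq:T}
T_k(P)=kI_1(P)-I_k(P)=\sum_{j=1}^{k-1}I(U_{j+1};U_1,\dots,U_j).
\end{equation}
The summands are nondecreasing in $j$, so $T_k(P)/(k-1)$ is nondecreasing in $k$. Define
\[
\tau_1=0,\qquad \tau_k=\min_{P:\,I_1(P)=C}\ \frac{T_k(P)}{k-1}\quad(k\ge2).
\]
For these $P$ we have $C\le I_k(P)\le\log|\X|$. Hence $\tau_k$ is nondecreasing and tends to $C$.

\begin{theorem}\label{thm:dmc}
If $W$ is a DMC and $\tau_r<1/\beta<\tau_{r+1}$, then for every $\varepsilon\in(0,1)$,
\[
B_M=LC-\log\frac Me+\frac{\log r!}r+O(M^{-\delta}).
\]
\end{theorem}

This covers every $\beta>1/C$ other than the points $1/\tau_k$. The lower bound uses only $\tau_r<1/\beta$, and the upper bound uses only $1/\beta<\tau_{r+1}$. At an exceptional point, $B_M$ therefore lies between the values given by the two neighboring phases.

For the BSC with $0<p<1/2$, we have $\tau_2=1-H(2p(1-p))$. The second summand in \eqref{eq:T} exceeds the first, so $\tau_k$ is strictly increasing and every $r$ occurs. The region treated in \cite{SH19} lies inside the phase $r=1$. For $p=0.1$, the first phases are shown below, with rounded endpoints. The remaining ones accumulate at $\beta=1/C\approx1.88$.
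\[
\begin{array}{c|ccc}
\beta & (3.13,\infty) & (2.74,\,3.13) & (2.50,\,2.74)\\ \hline
\text{copies } r & 1&2&3\\
\text{gain } g(r) & 0&0.5&0.86
\end{array}
\]

For general noise, put $\sigma_k=(kC-C^{(k)})/(k-1)$. Since $C\le C^{(k)}\le\log|\X|$, we have $\sigma_k\le C$ and $\sigma_k\to C$. The next theorem therefore applies, with some $r$, to every $\beta>1/C$.

\begin{theorem}\label{thm:indel}
Let $W$ be any noise, and suppose that $1/\beta<\sigma_{r+1}$. Then for every $\varepsilon\in(0,1)$,
\[
-O(M^{-\delta})\ \le\ B_M-\Big(C_L-\log\frac Me\Big)\ \le\ \frac{\log r!}{r}+O(M^{-\delta}).
\]
In particular, if $1/\beta<2C-C^{(2)}$, then $B_M=C_L-\log(M/e)+O(M^{-\delta})$.
\end{theorem}

The last condition holds whenever $1/\beta<2C-\log|\X|$. For example, the four-letter deletion channel with deletion probability $0.1$ has $C\ge1.8-H(0.1)>1.33$ \cite{DG}. For that channel, shuffling costs $\log(M/e)+O(M^{-\delta})$ bits per strand at every $\beta\ge1.52$.

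The gain $g(r)$ is not available to index-based schemes.

\begin{theorem}\label{thm:index}
Let $W$ be any noise with $C>1/\beta$. Every indexed sequence of codes with error probability at most $\varepsilon<1$ stores at most $C_L-\log(M/e)+o(1)$ bits per strand.
\end{theorem}

\subsection{Achievability}

For the lower bound in Theorem~\ref{thm:indel}, take $r=1$ in \eqref{eq:ach} and draw the strands from a distribution that attains $C_L$. The last term is then zero. The variables $\imath_Q(X_i;Z_i)$ are independent with mean $C_L$. Their variance is $O(L^2)$, because $V(Z_i|X_i)\ge2^{-O(L)}$ and $\Pr[Q(Z_i)<2^{-t}/|\Z|]\le2^{-t}$. Their sum therefore exceeds $MC_L-M^{2/3}$ with high probability. Now apply (F1) and $\log M!=M\log(M/e)+O(\log M)$.

This also gives the lower bound in Theorem~\ref{thm:dmc} for $r=1$. For $r\ge2$ we must show that the copies are hidden.

\begin{lemma}\label{lem:hidden}
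Let $W$ be a DMC, and use the scheme above with all letters drawn independently from $P$. If $T_r(P)<(r-1)s$, then the output law satisfies $D(\PP\|Q^{\otimes M})=O(M^{1-\delta})$.
\end{lemma}

Choose $P$ attaining $\tau_r$. The positive part of a log-likelihood ratio has mean at most the divergence plus one. By Lemma~\ref{lem:hidden} and Markov's inequality, $\log(\PP(Y)/Q^{\otimes M}(Y))\le M^{1-\delta}$ with high probability. The sum in \eqref{eq:ach} has mean $MLC$ and variance $O(ML)$. So (F1) gives the lower bound in Theorem~\ref{thm:dmc}.

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
By convexity of divergence, we may condition on the positions of the reads of the $M-mr$ single strands. These reads are independent with law $Q$ and contribute nothing, so we discard them.

Let $Q_k$ be the joint law of $k$ reads of one random strand, and put $\Lambda_k=Q_k/Q^{\otimes k}$. Under $Q_k$, the variable $\log\Lambda_k$ is a sum of $L$ independent bounded terms with mean $T_k(P)$. For $k\le r$, this mean is at most $\frac{k-1}{r-1}T_r(P)$. Choose $\nu>0$ with $T_r(P)<(r-1)(1-\nu)s$, and put $K=M^{1-\nu}$. Call an $r$-tuple $z$ of reads \emph{typical} if
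\[
\Lambda_{|F|}(z_F)\le K^{|F|-1}\quad\text{for every nonempty }F\subseteq[r].
\]
By Hoeffding's inequality, a tuple drawn from $Q_r$ is typical except with probability $O(M^{-\delta})$. Define the symmetric weight
\[
w(z)=\Lambda_r(z)\one\{z\text{ is typical}\}+1/M .
\]

Let $\Pi$ be the partition of the output positions into $m$ blocks, one for each repeated strand. It is uniformly distributed, with $\PP(\Pi)=\prod_{n=1}^m\binom{nr-1}{r-1}^{-1}$. For any conditional distribution $G(\Pi|Y)$,
\[
D(\PP\|Q^{\otimes mr})=\E\log\frac{\PP(\Pi)\prod_{F\in\Pi}\Lambda_r(Y_F)}{\PP(\Pi|Y)}\le\E\log\frac{\PP(\Pi)\prod_{F\in\Pi}\Lambda_r(Y_F)}{G(\Pi|Y)}.
\]
We let $G$ build the partition one block at a time. When $nr$ positions remain, it takes the smallest of them and picks $r-1$ partners with probability proportional to $w$. Let $\bar w_n$ be the average of $w$ over the $\binom{nr-1}{r-1}$ candidate blocks, when all earlier choices agree with $\Pi$. Then
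\begin{equation}\label{eq:seq}
D(\PP\|Q^{\otimes mr})\le m\,\E_{Q_r}\log\frac{\Lambda_r}{w}+\sum_{n=1}^m\log\E\bar w_n,
\end{equation}
where we used Jensen's inequality. The function $\log(\Lambda_r/w)$ is nonpositive on typical tuples and at most $O(L)$ on the others. So the first term is $O(M^{1-\delta})$.

For the second term, condition on $\Pi$. Suppose a candidate meets exactly $v$ true blocks, in the parts $F_1,\dots,F_v$. Its reads have density $\prod_j\Lambda_{|F_j|}$ with respect to $Q^{\otimes r}$. Its expected weight is therefore
\[
\frac1M+\sum_{z\text{ typical}}Q_r(z)\prod_{j=1}^v\Lambda_{|F_j|}(z_{F_j})\le\frac1M+K^{r-v}.
\]
There are $O(n^{v-1})$ such candidates, out of at least $n^{r-1}$. Candidates with $v=r$ have expected weight at most $1+1/M$. Hence $\E\bar w_n\le1+O(K/n)$ for $n\ge K$, while $\log\E\bar w_n\le O(L)$ for every $n$. The sum in \eqref{eq:seq} is at most $O(KL)$, which proves the lemma.
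\end{proof}

\section{Converse}\label{sec:converse}

The converse uses the noise only through a few tail bounds. In this section, a \emph{distribution} may have total mass less than one.

We say that the \emph{tail condition of order $r$} holds if there are constants $\gamma,c>0$, with $s\le C-3\gamma$, for which the following is true for all large $M$. There are distributions $Q,\Qw$ on $\Z$ and $\Qg$ on $\Z^{r+1}$ such that every strand $a$, with independent reads $Z,Z^{(0)},\dots,Z^{(r)}$, satisfies
\begin{equation}\label{eq:base}
|\imath_Q(a;Z)|=O(L)\ \text{ almost surely},\qquad \E\,\imath_Q(a;Z)\le C_L+O(1/M).
\end{equation}
Moreover, every strand is designated either weak or strong. A \emph{weak} strand satisfies
\begin{equation}\label{eq:W}
\imath_{\Qw}(a;Z)\le L(C-\gamma)
\end{equation}
except with probability $2^{-cL}$. A \emph{strong} strand satisfies each of
\begin{gather}
\imath_Q(a;Z)\ge L(C-2\gamma),\label{eq:S1}\\
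\log\frac{\prod_{t=0}^rV(Z^{(t)}|a)}{\Qg(Z^{(0)},\dots,Z^{(r)})}+r\log M\le(r+1)L(C-3\gamma)\label{eq:S2}
\end{gather}
except with probability $2^{-cL}$.

\begin{lemma}\label{lem:main}
Under the tail condition of order $r$, there is a distribution $R$ on $\Z^M$ such that for every codeword $x$, with high probability,
\[
\log\frac{\PP(Y|x)}{R(Y)}\le MC_L-\log M!+Mg(r)+O(M^{1-\delta}).
\]
\end{lemma}

\begin{lemma}\label{lem:tails}
The tail condition of order $r$ holds if $W$ is a DMC and $s<\tau_{r+1}$. It also holds for any $W$ if $s<\sigma_{r+1}$.
\end{lemma}

Together with (F2), these lemmas give the upper bounds in Theorems~\ref{thm:dmc} and~\ref{thm:indel}.

\subsection{Intuition for Lemma~\ref{lem:main}}

By Bayes' rule,
\begin{equation}\label{eq:bayes}
\PP(Y|x)=\frac{\prod_iV(Z_i|x_i)}{M!\ \PP(S|x,Y)} .
\end{equation}
So we need two short descriptions: one of $S$ given $(x,Y)$, and one of $Y$ alone. Join each read to the strands that could plausibly have produced it. The true permutation is essentially a perfect matching in this graph.

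If every strand has at most $r$ neighbors, Br\'egman's theorem describes $S$ in $Mg(r)$ bits. Its extremal graph is a disjoint union of copies of $K_{r,r}$, which is exactly what $r$-fold repetition produces.

If a strand has $r+1$ neighbors, they look like $r+1$ independent reads of that strand, wherever they really came from. By \eqref{eq:S2}, describing them together saves a multiple of $L$ bits. This pays for naming their origins, unless a read has polynomially many plausible origins. In that last case, a small random sample of the strands already predicts the read, which again saves a multiple of $L$ bits.

\subsection{Proof of Lemma~\ref{lem:main}}

Put $\eta=\min\{\gamma/5,\ c/(3r+4),\ s/2\}$ and $u=2^{\eta L}$. Fix a codeword $x$, and define
\[
\lambda(z)=\sum_{j=1}^MV(z|x_j),\qquad \lambda_J(z)=\sum_{j\in J}V(z|x_j),\qquad \pi_j(z)=\frac{V(z|x_j)}{\lambda(z)} .
\]
We only consider $z$ with $\lambda(z)>0$. Note that $\sum_z\lambda(z)=M$. A read $z$ is \emph{adjacent} to the label $j$ if $\pi_j(z)\ge u^{-3}$, that is, if
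\begin{equation}\label{eq:adj}
\lambda(z)\le u^3V(z|x_j).
\end{equation}

\emph{Step 1: a small sample of strands.}
We claim that there is a set $J\subseteq[M]$, depending only on $x$, with $|J|\le4M/u$, such that the expected number of $i$ satisfying
\begin{equation}\label{eq:miss}
\pi_i(Z_i)<u^{-3}\quad\text{and}\quad\lambda_J(Z_i)<\frac{\lambda(Z_i)}{2u^2}
\end{equation}
is at most $10M/u$.

Let $f(z)$ be the sum of those $\pi_j(z)$ that are less than $u^{-3}$. The expected number in question is
\[
\sum_z\lambda(z)f(z)\,\one\{\lambda_J(z)<\lambda(z)/(2u^2)\}.
\]
The terms with $f(z)\le1/u$ contribute at most $M/u$. Now put each label in $J$ independently with probability $1/u$, and consider a $z$ with $f(z)>1/u$. The sum of the $\pi_j(z)$ with $j\in J$ and $\pi_j(z)<u^{-3}$ has mean $f(z)/u>u^{-2}$. Its variance is at most $u^{-3}$ times its mean. By Chebyshev's inequality, it falls below half its mean with probability at most $4/u$.

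The displayed sum thus has mean at most $5M/u$ over $J$. By Markov's inequality, it exceeds $10M/u$ with probability at most $1/2$, and $|J|$ exceeds $4M/u$ with probability at most $1/4$. This proves the claim. Fix such a $J$.

\emph{Step 2: five classes of reads.}
Call the read $Z_i$ \emph{bad} in any of these cases:
\begin{itemize}
\item[(a)] $x_i$ is weak and $Z_i$ violates \eqref{eq:W}, or $x_i$ is strong and $Z_i$ violates \eqref{eq:S1};
\item[(b)] $Z_i$ satisfies \eqref{eq:miss};
\item[(c)] for some $j$ with $x_j$ strong, $Z_i$ belongs to an ordered tuple of $r+1$ reads with distinct labels, all adjacent to $j$, that violates \eqref{eq:S2} with $a=x_j$.
\end{itemize}
To count case (c), fix $j$ and let $\mathcal F_j\subseteq\Z^{r+1}$ be the set of violating tuples. Reads with distinct labels are independent. By \eqref{eq:adj}, the expected number of violating tuples adjacent to $j$ is at most
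\[
\sum_{z\in\mathcal F_j}\prod_{t=0}^r\lambda(z_t)\one\{z_t\text{ is adjacent to }j\}
\le u^{3(r+1)}\sum_{z\in\mathcal F_j}\prod_{t=0}^rV(z_t|x_j)\le u^{3(r+1)}2^{-cL}\le\frac1u .
\]
Cases (a) and (b) contribute at most $M2^{-cL}$ and $10M/u$ reads in expectation. So the expected number of bad reads is $O(M/u)$, and with high probability there are at most $M/\sqrt u$ of them.

A read $Z_i$ that is not bad is \emph{covered} if it is not adjacent to $i$. It is \emph{weak} if it is adjacent to $i$ and $x_i$ is weak. Among the reads left over, form groups greedily: as long as some $j$ with $x_j$ strong is adjacent to $r+1$ ungrouped reads, make them a group with center $j$. These reads are \emph{grouped}, and the rest are \emph{plain}.

By construction, each plain read is adjacent to its own label, and that label is adjacent to at most $r$ plain reads.

A \emph{class vector} assigns one of the five classes to each output position. Let $p_{\rm cl}$ be the product distribution on class vectors that gives each position probability $1-4/u$ of being plain, and $1/u$ for each other class. If $n$ reads are not plain, the actual class vector satisfies
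\begin{equation}\label{eq:class}
-\log p_{\rm cl}\le n\eta L+O(M/u).
\end{equation}

\emph{Step 3: describing the permutation.}
Given $x$ and $Y$, guess a permutation as follows. Draw a class vector from $p_{\rm cl}$. For each position $k$ that is not plain, draw a label from $(\pi_j(Y_k))_j$. Then choose a uniform perfect matching, in the adjacency graph, between the plain positions and the unused labels. Abort if the drawn labels collide or no matching exists.

Let $G(\cdot|x,Y)$ be the resulting distribution. For the actual class vector and the true labels, Step 2 and (F4) show that there are at most $2^{Mg(r)}$ matchings, one of which is correct. Hence
\begin{equation}\label{eq:G}
G(S|x,Y)\ge p_{\rm cl}\,2^{-Mg(r)}\prod_{i\text{ not plain}}\pi_i(Z_i).
\end{equation}
The ratio $G(S|x,Y)/\PP(S|x,Y)$ has mean at most one, so it is at most $M$ with high probability. In that event, \eqref{eq:bayes} gives
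\begin{equation}\label{eq:Pup}
\PP(Y|x)\le\frac{M\,2^{Mg(r)}}{M!\ p_{\rm cl}}\prod_{i\text{ plain}}V(Z_i|x_i)\prod_{i\text{ not plain}}\lambda(Z_i).
\end{equation}

\emph{Step 4: describing the output.}
We define $R$ by a procedure that does not involve $x$. Draw a class vector from $p_{\rm cl}$. Draw a length uniformly from $\{0,\dots,M\}$, and a uniform list of that many strands. Draw a uniform partition of the grouped positions into sets of size $r+1$. Then generate the output, independently across positions and groups:
\begin{itemize}
\item at a plain position, from $Q$;
\item at a weak position, from $\Qw$;
\item on a group, listed in increasing order of position, from $\Qg$;
\item at a covered position, by reading a uniformly chosen strand of the list;
\item at a bad position, uniformly from $\Z$.
\end{itemize}
Abort if a step is impossible.

We bound $R(Y)$ from below by the single term with the actual class vector, the actual groups, and the list $(x_j)_{j\in J}$. This list has probability $2^{-O(ML/u)}$. If there are $h$ groups, the partition has probability at least $M^{-rh}$.

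\emph{Step 5: adding up.}
Combining this lower bound with \eqref{eq:class} and \eqref{eq:Pup}, we obtain
\[
\log\frac{\PP(Y|x)}{R(Y)}\le-\log M!+Mg(r)+\sum_{i=1}^M\phi_i+O(ML/u),
\]
where the charges $\phi_i$ are as follows. Each read that is not plain is charged $2\eta L$ for the two uses of \eqref{eq:class}. Recall that $5\eta\le\gamma$.
\begin{itemize}
\item A plain read has $\phi_i=\imath_Q(x_i;Z_i)$.
\item A covered read does not satisfy \eqref{eq:miss}. Since $\log M\le L(C-3\gamma)$, for large $M$ its charge is
\[
\phi_i=2\eta L+\log\frac{|J|\,\lambda(Z_i)}{\lambda_J(Z_i)}\le2\eta L+\log(8uM)\le L(C-2\gamma).
\]
\item By \eqref{eq:adj} and \eqref{eq:W}, a weak read has
\[
\phi_i=2\eta L+\log\frac{\lambda(Z_i)}{\Qw(Z_i)}\le5\eta L+L(C-\gamma)\le C_L .
\]
\item The reads of a group $F$ share their charge equally. They are not bad, so they satisfy \eqref{eq:S2} for the center of the group. Applying \eqref{eq:adj} to that center gives
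\[
\phi_i=2\eta L+\frac1{r+1}\Big(\log\frac{\prod_{l\in F}\lambda(Z_l)}{\Qg(Z_F)}+r\log M\Big)\le5\eta L+L(C-3\gamma)\le L(C-2\gamma).
\]
\item A bad read has $\phi_i=2\eta L+\log(|\Z|\lambda(Z_i))\le O(L)$.
\end{itemize}

Put $\xi_i=\imath_Q(x_i;Z_i)$ if $x_i$ is strong, and $\xi_i=C_L$ if $x_i$ is weak. By \eqref{eq:S1} and $C_L\ge LC$, every read that is not bad has $\phi_i\le\xi_i$. By \eqref{eq:base}, a bad read has $\phi_i\le\xi_i+O(L)$. Hence, with high probability,
\[
\sum_i\phi_i\le\sum_i\xi_i+O(ML/\sqrt u).
\]
The $\xi_i$ are independent and bounded by $O(L)$, and their means are at most $C_L+O(1/M)$. By Chebyshev's inequality, $\sum_i\xi_i\le MC_L+M^{2/3}$ with high probability. Since $u\ge M^{\eta\beta}$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:tails}}

In both cases $s<C$, so $s\le C-3\gamma$ for all small $\gamma$.

\emph{Discrete memoryless channels.}
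Let $Q$ be the $L$-fold product of the capacity-achieving output law of $W$. Then \eqref{eq:base} follows from (F3). The hypothesis $s<\tau_{r+1}$ says that $I_{r+1}(P)+rs<(r+1)C$ whenever $I_1(P)=C$. By compactness and continuity, for small enough $\gamma$ every $P$ satisfies
\begin{equation}\label{eq:compact}
I_1(P)>C-\tfrac32\gamma\quad\Longrightarrow\quad I_{r+1}(P)+rs\le(r+1)(C-4\gamma).
\end{equation}

Let $\bar Q_k$ be the uniform mixture, over all types of length $L$ on $\Y^k$, of the corresponding product distributions. Take $\Qw=\bar Q_1$ and $\Qg=\bar Q_{r+1}$. For $k$ reads of a strand $a$ of type $P$, the method of types \cite{CK} bounds the log-likelihood ratio against $\bar Q_k$ by $L\hat I+O(\log L)$. Here $\hat I$ is the empirical mutual information between the strand and its reads. By Hoeffding's inequality and uniform continuity, $\hat I\le I_k(P)+\gamma/4$ except with exponentially small probability, uniformly in $a$.

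Designate $a$ weak if $I_1(P)\le C-\frac32\gamma$, and then \eqref{eq:W} holds. Otherwise designate it strong. Then \eqref{eq:S2} follows from \eqref{eq:compact} and $\log M\le sL$. Also, $\imath_Q(a;Z)$ is a sum of $L$ independent bounded terms with total mean at least $LI_1(P)$, so Hoeffding's inequality gives \eqref{eq:S1}.

\emph{General noise.}
Let $Q$ be the mixture of the capacity-achieving output law of $V$, with weight $1-1/M$, and the uniform law on $\Z$, with weight $1/M$. Then \eqref{eq:base} follows from (F3). Since $s<\sigma_{r+1}$, we can choose $\gamma$ so that
\[
C^{(r+1)}+3\gamma+rs\le(r+1)(C-3\gamma).
\]

We first show that \eqref{eq:S2} holds for every strand. Fix $\ell$ with $C_\ell^{(r+1)}/\ell\le C^{(r+1)}+\gamma$. Cut the strand into blocks of length $\ell$ and a shorter remainder, and mark the block boundaries in all $r+1$ reads. Let $Q'$ be the product of the capacity-achieving output laws of the blocks, with a uniform law for the remainder. Let $\Qg$ be the image of $Q'$ when the marks are erased.

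Let $\imath'$ be the log-likelihood ratio of the marked reads against $Q'$, and $\imath$ that of the unmarked reads against $\Qg$. By (F3) and Hoeffding's inequality, $\imath'\le L(C^{(r+1)}+2\gamma)$ except with exponentially small probability. The variable $2^{\imath-\imath'}$ is the conditional probability of the marks under $Q'$, divided by their true conditional probability, so its mean is at most one. Thus $\imath\le\imath'+\gamma L$ except with probability $2^{-\gamma L}$. This proves \eqref{eq:S2} for all sufficiently small $c$.

It remains to show that a strand failing \eqref{eq:S1} can be designated weak. Let $d$ be the edit distance on $\Z$, allowing substitutions, insertions and deletions. For $A\subseteq\Z$, let $A^+$ be the set of strings within distance $2b\sqrt c\,L$ of $A$. Changing the output of one letter changes $d(Z,A)$ by at most $b$. McDiarmid's inequality \cite{mcd} bounds the probability of a deviation by $t$ from the mean, in either given direction, by $\exp(-2t^2/(Lb^2))$. Applying it in both directions gives
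\begin{equation}\label{eq:blow}
\Pr[Z\in A]\ge2^{-2cL}\quad\Longrightarrow\quad\Pr[Z\notin A^+]\le2^{-3cL}.
\end{equation}
Counting the positions and kinds of the edits shows that each ball $\{z\}^+$ has at most $2^{\theta L}$ elements, where $\theta\to0$ as $c\to0$. Take $c$ so small that $2\theta+3c\le\gamma$, and define
\[
\Qw(z)=2^{-\theta L}\max_{z'\in\{z\}^+}Q(z').
\]
Its total mass is at most one.

Suppose that \eqref{eq:S1} fails for $a$ with probability greater than $2^{-cL}$. The nonzero values of $V(\cdot|a)$ fall into $O(L)$ dyadic ranges. So for large $L$ there is a $v>0$ for which
\[
A=\{z:\ \imath_Q(a;z)<L(C-2\gamma),\ \ v\le V(z|a)\le2v\}
\]
has probability at least $2^{-2cL}$. By \eqref{eq:blow}, except with probability $2^{-3cL}$,
\begin{equation}\label{eq:Qwlow}
\Qw(Z)\ge v\,2^{-L(C-2\gamma+\theta)} .
\end{equation}

Next let $F=\{z:V(z|a)>v\,2^{(\theta+3c)L}\}$, so that $|F^+|\le2^{-3cL}/v$. If $F$ had probability at least $2^{-2cL}$, then \eqref{eq:blow} would give
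\[
\Pr[Z\in A]\le\Pr[Z\notin F^+]+2v|F^+|\le3\cdot2^{-3cL},
\]
which is a contradiction for large $L$. Hence $V(Z|a)\le v\,2^{(\theta+3c)L}$ except with probability $2^{-2cL}$. Together with \eqref{eq:Qwlow}, this gives
\[
\imath_{\Qw}(a;Z)\le L(C-2\gamma+2\theta+3c)\le L(C-\gamma)
\]
except with probability $2^{-cL}$, which is \eqref{eq:W}. \qed

\subsection{Proof of Theorem~\ref{thm:index}}

Choose $r$ with $s<\sigma_{r+1}$, and fix $\omega\in(0,1/2)$. For an indexed sequence of codes, at most $\omega M$ guesses are wrong with probability tending to one, averaged over the message.

We change only the treatment of plain positions in Step 3. Mark each of them independently with probability $\omega$. Give the unmarked ones their guessed labels. Match the marked ones to the unused labels by a uniform perfect matching in the adjacency graph, aborting as before if this is impossible.

When at most $\omega M$ guesses are wrong, the chance of marking exactly the wrong plain positions is at least $\omega^{\omega M}(1-\omega)^M$. By (F4), there are then at most $2^{\omega Mg(r)}$ matchings. So $g(r)$ in \eqref{eq:G}, and hence in Lemma~\ref{lem:main}, may be replaced by
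\[
\omega g(r)+\omega\log\frac1\omega+\log\frac1{1-\omega}.
\]
Apply (F2) and let $\omega\to0$. \qed

\section{Discussion and Extensions}\label{sec:discussion}

For a fixed channel and fixed $\beta$, repetition gains $g(r)\approx\log(r/e)$ bits per strand, which is a constant. Noisier letters allow more copies to be hidden. This suggests that the gain can become comparable to the whole cost of the index, and we now show that it does.

\subsection{Long strands with very noisy letters}

Let the noise be a BSC whose crossover probability $p\in(0,1/2)$ depends on $M$, and let $C=1-H(p)$. We drop the relation $L=\beta\log M$, but still require that a read carry on the order of $\log M$ bits.

\begin{theorem}\label{thm:long}
Suppose that $C=M^{-\alpha+o(1)}$ and $LC=(\kappa+o(1))\log M$, where $0\le\alpha<1$ and $\kappa>0$. In units of $\log M$ bits per strand, the largest rate achievable with vanishing error probability is
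\[
(\kappa-1+\alpha)^+ .
\]
Indexed codes cannot exceed $(\kappa-1)^+$.
\end{theorem}

So shuffling costs $\log(MC)$ bits per strand to first order. For $1-\alpha<\kappa<1$, a read cannot carry an index, yet the capacity is positive. The case of fixed $p$, where $\alpha=0$, is the theorem of \cite{LR}.

\begin{proof}
Let $Q$ be uniform on $\{0,1\}^L$. The law of $\imath=\imath_Q(a;Z)$ does not depend on $a$. Its mean is $LC$, and its variance is $Lp(1-p)\log^2\frac{1-p}p=O(LC)$, uniformly in $p$.

\emph{Achievability.}
Use \eqref{eq:ach} with uniform strands and
\[
r=\max\{1,\lfloor1/(C\log M)\rfloor\}=M^{\alpha+o(1)}.
\]
The sum in \eqref{eq:ach} is $(\kappa+o(1))M\log M$ with high probability, and $\log(M!/(r!)^m)=(1-\alpha+o(1))M\log M$.

The last term of \eqref{eq:ach} vanishes if $r=1$. Otherwise put $\rho=(1-2p)^2$, which is $O(C)$ by Pinsker's inequality. Bounding divergence by $\log(1+\chi^2)$ gives, for uniform $P$,
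\[
T_r(P)\le\log\frac{(1+\rho)^r+(1-\rho)^r}2\le\log\cosh(r\rho)=O(r^2C^2).
\]
By convexity, $D(\PP\|Q^{\otimes M})\le mLT_r(P)=O(M)$. So $\log(\PP(Y)/Q^{\otimes M}(Y))\le o(M\log M)$ with high probability, and (F1) applies.

\emph{Converse.}
Put $n=\lceil M/L\rceil=M^{1-\alpha+o(1)}$ and $t=LC+(\log M)^{2/3}$. For a list $\mathbf a=(a_1,\dots,a_n)$ of strands, let
\[
R_{\mathbf a}=\frac12Q+\frac1{2n}\sum_{j=1}^nV(\cdot|a_j),
\]
and let $R$ be the average of $R_{\mathbf a}^{\otimes M}$ over all $2^{nL}$ lists. Fix a codeword $x$, and put $\mu=\frac1M\sum_iV(\cdot|x_i)$. By \eqref{eq:law}, $\PP(y|x)\le\frac{M^M}{M!}\prod_k\mu(y_k)$. Since $nL=O(M)$, every list $\mathbf a$ satisfies
\begin{equation}\label{eq:long}
D(\PP(\cdot|x)\|R)\le M\,D(\mu\|R_{\mathbf a})+O(M).
\end{equation}

Write $\mu=\mu'+\mu''$, where $\mu'(z)$ collects the terms with $V(z|x_i)\le2^tQ(z)$. The log-sum inequality gives
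\[
D(\mu\|R_{\mathbf a})\le\sum_z\mu'(z)\log\frac{2\mu'(z)}{R_{\mathbf a}(z)}+\sum_z\mu''(z)\log\frac{4\mu''(z)}{Q(z)} .
\]
By convexity, the second sum is at most $\E[(\imath+2)\one\{\imath>t\}]$. This is $o(\log M)$ by the Chebyshev and Cauchy--Schwarz inequalities.

For the first sum, draw $a_0,a_1,\dots,a_n$ independently and uniformly from the strands of $x$. Fix $z$, and let $\zeta_j$ equal $V(z|a_j)$ if this is at most $2^tQ(z)$, and zero otherwise. The $\zeta_j$ are independent with mean $\mu'(z)$. By symmetry, with $0/0=0$,
\[
\E\frac{\mu'(z)}{2^tQ(z)+\zeta_1+\dots+\zeta_n}\le\E\frac{\zeta_0}{\zeta_0+\zeta_1+\dots+\zeta_n}\le\frac1n .
\]
The denominator on the left is at most $2\max\{2^t,n\}R_{\mathbf a}(z)$. By Jensen's inequality, the first sum therefore has mean at most $2+(t-\log n)^+$. So some list $\mathbf a$ has
\[
D(\mu\|R_{\mathbf a})\le\big((\kappa-1+\alpha)^++o(1)\big)\log M.
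\]
Since $I(X;Y)\le\max_xD(\PP(\cdot|x)\|R)$, the converse follows from \eqref{eq:long} and Fano's inequality.

\emph{Indexed codes.}
As in \cite{SH19}, taking expectations in \eqref{eq:bayes} gives $I(X;Y)\le MLC-\log M!+H(S|X,Y)$. For indexed codes, Fano's inequality applied to each $S(k)$ gives $H(S|X,Y)=o(M\log M)$. This proves the last assertion.
\end{proof}

\section{Concluding Remarks}

Losing the order of $M$ strands costs essentially $\log M!$ bits when the noise is moderate. On a memoryless channel noisy enough to hide copies, the cost falls to $\log(M!/(r!)^{M/r})$, and no other arrangement of strands lowers it further. Giving every strand its own address is then strictly suboptimal.

Several questions remain. With insertions and deletions, $C_L$ has no known closed form, and for $2C-C^{(2)}\le1/\beta<C$ our bounds differ by a constant per strand. Theorem~\ref{thm:dmc} does not determine the constant at the points $\beta=1/\tau_k$. We have not optimized $\delta$ or the implied constants, so the theorems are not numerical guarantees at a given strand length. Finally, our codes are random. It would be useful to obtain the gain from repetition with an efficient decoder, and to find the corresponding formula when strands are also sampled at random.

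\end{document}
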